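\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\heading}[1]{\refstepcounter{theorem}\par\medskip
  \noindent{\bf\thetheorem\ \ #1}\ }
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\perf}{{\rm perf}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Grauert--Riemenschneider vanishing for Frobenius split varieties
in degree one and in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\section{Introduction}

In characteristic $p$ a resolution $\pi:X\to Y$ may have $R^1\pi_*K_X\neq0$,
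even if $Y$ is a Frobenius split threefold (\cite{To}, \cite{BBK}). Mehta and
van der Kallen \cite{MK} proved that all $R^i\pi_*K_X$ with $i>0$ vanish if $X$
is split by $\sigma^{p-1}$, where $\sigma$ is an anticanonical section that
vanishes on the whole exceptional locus. We remove the condition on the
exceptional locus for $i=1$ in every dimension, and for all $i$ in dimension at
most four. The characteristic is arbitrary. The proof compares Witt vector
cohomology, whose torsion we bound uniformly in a tower of Artin--Schreier
covers, with the $\Fp$-cohomology of a fibre. It gives three constraints on a
point where vanishing fails, and we state these first.

Varieties are over a perfect field of characteristic $p>0$. As in \cite{MR}, we
view a splitting of a non-singular variety $X$ as a section of $K_X^{1-p}$.

\begin{theorem}\label{general}
Let $\pi:X\to Y$ be a proper, generically finite morphism of varieties. Assume
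that $X$ is non-singular and split by $s\in H^0(X,K_X^{1-p})$, and put
$D=\dv(s)$. Let $i>0$ and let $y$ be a generic point of the support of
$R^i\pi_*K_X$. Then:\\
1. $\pi^{-1}(y)\setminus D$ has dimension at least $i+1$.\\
2. $y$ is in the support of $R^{i'}\pi_*K_X$ for some $i'>0$ with $|i'-i|=1$.\\
3. If $i=1$, then $\pi^{-1}(y)$ meets a component of $D$ whose multiplicity is
not divisible by $p-1$.
\end{theorem}

\begin{theorem}[Grauert--Riemenschneider vanishing]\label{special}
Let $\pi$, $s$, $D$ be as above, and let $d$ be the largest dimension of a fibre
of $X\setminus D\to Y$.\\
1. Suppose that $D$ is divisible by $p-1$, as happens if $s=\sigma^{p-1}$, if
$s$ has no zeros, or if $p=2$. Then $R^1\pi_*K_X=0$. If $d\leq3$, in particular
if $\dim X\leq4$, then $R^i\pi_*K_X=0$ for all $i>0$.\\
2. For any splitting, $R^i\pi_*K_X=0$ for $i\geq\max(d,1)$. If $d\leq2$, in
particular if $\dim X\leq3$, then $R^i\pi_*K_X=0$ for all $i>0$.
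\end{theorem}

The theorem of Mehta and van der Kallen is the case $s=\sigma^{p-1}$, $d=0$.

\begin{corollary}\label{crepant}
Let $Y$ be a normal, locally Frobenius split variety with $K_Y$ invertible, and
let $\pi:X\to Y$ be a resolution with $K_X=\pi^*K_Y$. Then $R^1\pi_*\cO_X=0$. If
the fibres of $\pi$ have dimension at most three, in particular if
$\dim Y\leq4$, then $Y$ is Cohen--Macaulay and $R^i\pi_*\cO_X=0$ for all $i>0$.
\end{corollary}

\begin{corollary}\label{kv}
Let $X$ be a non-singular projective variety split by $s$, and let $L$ be a
semiample and big line bundle. If $\dim X\leq3$, then $H^i(X,K_X\otimes L)=0$
for $i>0$. If $\dv(s)$ is divisible by $p-1$, this also holds for $\dim X=4$,
and for $i=1$ in every dimension.
\end{corollary}

\begin{remark}
The closest earlier results are the following. Kawakami \cite{Ka} proves
vanishing over any normal $F$-pure threefold when $p>5$. Baudin, Bernasconi and
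Kawakami \cite{BBK} prove \ref{kv} for $K$-trivial threefolds by the minimal
model program, and obtain partial results for $K$-trivial fourfolds. Baudin,
Kawakami and R\"osler \cite{BKR} prove $R^1\pi_*K_X=0$ when $Y$ is
Cohen--Macaulay and of klt type. Ishizuka and Yoshikawa \cite{IY}, extending work
of Petrov, decompose the logarithmic de Rham complexes of a split variety. With
the method of Hara \cite{Ha} this gives vanishing when some effective
$\pi$-anti-ample divisor on $X$ has simple normal crossing support. In
\ref{special} nothing is assumed about the singularities of $Y$ or of the
exceptional locus.

For a single cover, Lemma \ref{torsion} is a local form of Baudin's vanishing
theorem for Witt canonical sheaves \cite{Ba}. Baudin also drew conclusions modulo
$p$ from it, for $F$-rational threefolds. We need a bound independent of the
cover, so we give a different proof. Lifting top degree classes to Witt vectors
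is used for $K$-trivial varieties in \cite{PZ}. The use of Euler characteristics
against \'etale $p$-covers goes back to Crew \cite{Cr}. The second case in Lemma
\ref{tower} is modelled on the Koll\'ar--Shokurov connectedness principle.
\end{remark}

\begin{remark}
We have not been able to decide whether $R^i\pi_*K_X=0$ for all $i>0$ and every
non-singular split $X$. By \ref{general}, a counterexample with $s=\sigma^{p-1}$
would have dimension at least five, and vanishing would fail in two consecutive
degrees $\geq2$. For morphisms with positive dimensional general fibre the
analogous torsion-freeness statement is false in every characteristic, see
\ref{example}.
\end{remark}

\section{Proofs}

\heading{Proof of \ref{special}.} Take \ref{general} for granted. Its first part
gives the vanishing for $i\geq\max(d,1)$. Its third part gives the vanishing for
$i=1$ when $D$ is divisible by $p-1$. Under either bound on $d$, at most one of
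the higher direct images can therefore be nonzero, and the second part excludes
this.\qed

\heading{Proof of \ref{crepant} and \ref{kv}.} In \ref{crepant} we may take $Y$
affine and split, with $K_Y$ trivial. The splitting pulls back to a section $s$
of $K_X^{1-p}$, which splits $X$ because it splits a dense open subset. Now $D$
is the divisor of a function on $Y$, so each fibre is contained in $D$ or
disjoint from it. Parts 1 and 3 of \ref{general} give $R^1\pi_*K_X=0$. If the
fibres have dimension at most three, parts 1 and 2 dispose of the other degrees.
As $K_X\cong\cO_X$, we then have $R\pi_*\cO_X=\cO_Y$. By duality the dualizing
complex of $Y$ is a shift of $R\pi_*K_X$, so $Y$ is Cohen--Macaulay.

In \ref{kv} the splitting embeds $H^i(K_X\otimes L)$ in
$H^i(K_X\otimes L^{p^e})$. So we may assume $L^m=\pi^*A$ with $p\nmid m$, where
$\pi:X\to Y$ is birational and $A$ is ample. Over an open subset of $Y$ on which
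$A$ is trivial, $\bigoplus_{l=0}^{m-1}L^l$ defines an \'etale cover of $X$.
Applying \ref{special} to its components gives $R^i\pi_*(K_X\otimes L^l)=0$ for
all $l$, in the stated cases. The Leray spectral sequence and Serre vanishing
then give $H^i(K_X\otimes L^l)=0$ for $l\gg0$, and we take $l=p^e$.\qed

\heading{Notation.}\label{notation} To prove \ref{general} we may extend the
ground field, pass to a component, take the Stein factorization and shrink $Y$.
So from now on the ground field $k$ is algebraically closed, $Y$ is affine and
normal, and $\pi$ is birational. Put $n=\dim X$. Fix $y\in Y$, let $(R,\m)$ be
the strict henselization of $\cO_{Y,y}$, and put $c=\dim R$. The base change
$X_R$ is regular and integral, and $H^0(X_R,\cO)=R$. A \emph{$p$-cover} is a
morphism $T\to X_R$ that is a composite of finitely many $\mathbb Z/p$-torsors.
We write $H^j_\m$ for cohomology with supports in the closed fibre.

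Let $T$ be a $p$-cover and $C$ the Cartier operator on $K_T$. Define a $p$-linear
endomorphism of $K_T$ by $\theta(\omega)=s\,\omega^{\otimes p}$. The splitting
$\phi:F_*\cO_T\to\cO_T$ given by $s$ is characterized by
\begin{equation}\label{identity}
C(a\,\theta(\omega))=\phi(a)\,\omega .
\end{equation}
It induces a splitting $\phi$ of $R$. In a local frame $\theta-1$ has the form
$t\mapsto st^p-t$, so it is surjective in the \'etale topology. We call its
kernel $\Lambda$.

Let $M$ be a finitely generated $R$-module with a $p$-linear endomorphism
$\theta$, and let $M^\theta$ be its group of fixed vectors. We recall that
$\theta-1$ is surjective, that $M^\theta=(M/\m M)^\theta$ is finite, and that
$M^\theta\neq0$ unless $\theta$ is nilpotent on $M/\m M$. These are standard
consequences of the theorems of Lang and Hensel, cf.\ \cite[Ch.~10]{BP}. In
particular $M\mapsto M^\theta$ is exact and is unchanged by completion, and
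$$H^i(T,K_T)^\theta=H^i(T,\Lambda),\qquad H^i(T,\cO_T)^F=H^i(T,\Fp).$$

Call $M$ a \emph{split module} if it also has a $p^{-1}$-linear endomorphism $C$
satisfying (\ref{identity}) for $a\in R$, $\omega\in M$. Split modules form an
abelian category. Examples are $H^i(T,K_T)$ with $(\theta,C)$, and $H^i(T,\cO_T)$
with $(F,\phi)$.

Let $J$ be the injective hull of $R/\m$, with the Cartier operator coming from
the dualizing complex of $Y$. The Matlis dual $M^\vee=\Hom_R(M,J)$ has a unique
$p$-linear endomorphism $F$ with
$C\langle x,F\eta\rangle=\langle Cx,\eta\rangle$, cf.\ \cite{BB}. For a vector
bundle $\cG$ on $T$, Grothendieck duality and local duality give
\begin{equation}\label{duality}
H^{c-i}_\m(T,\cG)=H^i(T,K_T\otimes\cG^*)^\vee .
\end{equation}
If $\cG$ is an invertible ideal sheaf, the Frobenius on the left is the operator
adjoint to $C$ on the right.

\begin{lemma}\label{finite}
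If $M$ is a nonzero split module of finite length, then $\m M=0$,
$M^\theta\neq0$ and $\phi(\m)\subset\m$.
\end{lemma}

\begin{proof}
The map $\theta$ is injective, since $C\theta=1$. Let $a\in\m$ and $x\in M$. For
large $e$ we have $\theta^e(ax)=a^{p^e}\theta^e(x)=0$, so $ax=0$. Thus $\theta$
is not nilpotent on $M/\m M=M$. Finally $\phi(a)x=C(a\,\theta x)=0$ for all $x$,
so $\phi(a)$ is not a unit.
\end{proof}

We must also count in modules of infinite length. A subscript ``perf'' denotes
the direct limit along Frobenius. Let $S$ be the twisted Laurent polynomial ring
$W(R_\perf)[F,F^{-1}]$. The residue field $\kappa$ of $R_\perf$ is a simple
$S$-module. For an $S$-module $H$ let $\mu(H)$ be the supremum, over all finite
filtrations of $H$, of the number of graded pieces isomorphic to $\kappa$. By the
Schreier refinement theorem $\mu$ is additive in short exact sequences. We call
$H$ \emph{negligible} if $\mu(H)=0$. Such modules form a Serre subcategory.

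\begin{lemma}\label{count}
If $\phi(\m)\subset\m$, then $\mu(M^\vee_\perf)=\dim_{\Fp}M^\theta$ for every
split module $M$.
\end{lemma}

\begin{proof}
We may complete $R$ and $M$. Both sides are additive. If $0\neq v\in M^\theta$,
then $\theta(av)=a^pv$ and $C(av)=\phi(a)v$, so $\m v\subset Rv$ are split
submodules. Their quotient is $R/\m$, for which both sides equal one. By
induction on $\dim M^\theta$ it remains to treat the case $M^\theta=0$.

First we show that every $C$-stable submodule $M'$ is $\theta$-stable. The module
$\bar M=\sum_{t\geq0}R\,\theta^t(M')$ is finitely generated, so it is the sum of
the terms with $t\leq e$, for some $e$. By (\ref{identity}) we get
$C^e(\bar M)\subset M'$. Hence $\theta x=C^e\theta^{e+1}x\in M'$ for $x\in M'$.

Suppose $\kappa$ is a subquotient of $M^\vee_\perf$. Taking inverse images gives
$F$-stable submodules $H'\subsetneq H''$ of $M^\vee$ with $\m H''\subset H'$.
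Their annihilators are $C$-stable submodules $M'\supsetneq M''$ of $M$ with
$\m M'\subset M''$. So $M'/M''$ is a nonzero split module of finite length, and
it has a nonzero fixed vector by \ref{finite}. By exactness this contradicts
$M^\theta=0$.
\end{proof}

The next lemma does not use the splitting. On $W_r\cO$, the letter $F$ denotes
the endomorphism induced by Frobenius.

\begin{lemma}\label{torsion}
There is $N\geq1$ such that $p^NF^r$ kills $H^j_\m(T,W_r\cO_T)$ for all $j<c$,
all $r\geq1$ and all $p$-covers $T$.
\end{lemma}

\begin{proof}
By \cite[4.1]{dJ} there is a generically \'etale alteration $X_1\to X$ with $X_1$
non-singular and projective over $Y$. Since $Y$ is affine and $X_1\to Y$ is
generically finite, every line bundle on $X_1$ has a nonzero section. So there is
an effective divisor $E$ with $-E$ ample. Let $\cG$ run through the vector
bundles $\Omega^a$ and $B_1\Omega^a=d\Omega^{a-1}\subset F_*\Omega^a$ on $X_1$.
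The duality (\ref{duality}) also holds on $X_{1,R}$. By Serre vanishing we may
therefore replace $E$ by a multiple such that
\begin{equation}\label{serre}
H^j_\m(X_1\times_XT,\cG(mE))=0\qquad(j<c,\ m\geq1)
\end{equation}
for $T=X_R$. Then (\ref{serre}) holds for every $p$-cover, because the direct
image of $\cO$ under a $\mathbb Z/p$-torsor is a successive extension of copies
of $\cO$. Choose a second generically \'etale alteration $X_2\to X_1$, with $X_2$
non-singular, such that the inverse image of $E$ has simple normal crossing
support. The sheaves that we now define on $X_1$ and $X_2$ will also be used on
their base changes to $T$, which are limits of \'etale schemes over them.

\emph{Step 1.} Let $f$ be a local equation of $E$ and $[f]$ its Teichm\"uller
lift. By \cite[I.3.9]{Il}, the $t$-th graded piece of the canonical filtration of
$W_r\Omega^a_{X_1}$ is an extension of $F^t_*\Omega^{a-1}/Z_t\Omega^{a-1}$ by
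$F^t_*\Omega^a/B_t\Omega^a$. The Cartier isomorphisms give
$Z_t\Omega^a/B_t\Omega^a\cong\Omega^a$ and
$Z_t\Omega^a/Z_{t+1}\Omega^a\cong B_1\Omega^{a+1}$. Hence $W_r\Omega^a$ has a
finite filtration by $W_r\cO$-submodules whose graded pieces have the form
$F^t_*\cG$ with $t\geq0$. In particular $[f]$ acts injectively on it. The sheaves
$$P^a=[f]^{-a-1}\,W_r\Omega^a_{X_1}$$
form a subcomplex of the de Rham--Witt complex with $[f]$ inverted, and $P^a$ has
graded pieces $F^t_*(\cG(p^t(a+1)E))$. So (\ref{serre}) gives
\begin{equation}\label{acyclic}
\mathbb H^j_\m(X_1\times_XT,P^\bullet)=0\qquad(j<c).
\end{equation}

\emph{Step 2.} On $X_2$ take \'etale coordinates $x_1,\dots,x_n$ in which
$f^{n+1}$ is a unit times $x_1^{m_1}\cdots x_l^{m_l}$, with all $m_i>0$. Let
$Q_0^\bullet$ be the complex generated over $W_r\Omega^\bullet_{X_2}$ by the
$d\log[x_i]$ with $i\leq l$, and put $Q^\bullet=[f]^{-n-1}Q_0^\bullet$. These are
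globally defined complexes, $Q_0^0=W_r\cO$, and $P^\bullet$ pulls back into
$Q^\bullet$. Let $b$ be an upper bound for all the $m_i$ that occur on $X_2$. We
claim that $b!$ kills the cohomology sheaves of $Q^\bullet/Q_0^\bullet$.

When $W_r\cO$ acts through $F^r$, the differentials are linear and the complexes
commute with \'etale base change \cite[I.1.14]{Il}. So we may work on affine
space. The complex $W_r\Omega^\bullet$ of
$k[x_1^{\pm1},\dots,x_l^{\pm1},x_{l+1},\dots,x_n]$ is graded by weights
$w\in\mathbb Z[1/p]^n$. The part of integral weight is the de Rham complex of the
corresponding ring over $W_r(k)$, and the part of non-integral weight is acyclic
\cite[I.2]{Il}. The complex is additively generated by the elements $V^t\omega$
and $dV^t\omega$, where $\omega$ is a monomial form, of weight $u$ say. These
elements have weight $u/p^t$. They lie in $Q_0^\bullet$ if $u\geq0$, since $V$
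commutes with multiplication by $d\log[x_i]$. Thus $Q_0^\bullet$ is exactly the
part with all $w_i\geq0$. It follows that $Q^\bullet/Q_0^\bullet$ is a direct sum
of whole weight components, each with $-b\leq w_i<0$ for some $i$. If $w$ is not
integral, the component is acyclic. If $w$ is integral, contraction with
$x_i\partial/\partial x_i$ shows that $w_i$ kills its cohomology. This proves the
claim.

\emph{Step 3.} Let $\eta\in H^j_\m(T,W_r\cO)$ with $j<c$, and let $g$ be the map
$X_2\to X$. As $dF^r=0$, the map $F^r$ is a morphism of complexes from $W_r\cO$
to $P^\bullet$, and also to $Q_0^\bullet$. By (\ref{acyclic}) the class
$F^rg^*\eta\in\mathbb H^j_\m(X_2\times_XT,Q_0^\bullet)$ maps to zero in the
hypercohomology of $Q^\bullet$. By Step 2 it is killed by $(b!)^{n+1}$.
Projecting $Q_0^\bullet$ to its term of degree zero, we find
$$g^*\bigl((b!)^{n+1}F^r\eta\bigr)=0
\quad\mbox{in }H^j_\m(X_2\times_XT,W_r\cO).$$
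By \cite[Ch.~I]{Ek}, $W_r\Omega^n[n]$ is the dualizing complex of $W_rX$ over
$W_r(k)$, and likewise for $X_2$. Dualizing the pull back of top forms gives a
trace $Rg_*W_r\cO_{X_2}\to W_r\cO_X$, as in \cite{Gr}. Its composite with $g^*$
is multiplication by a section of $W_r\cO_X$. This section equals $\deg g$ where
$g$ is finite \'etale, hence everywhere. After the flat base change
$W_rT\to W_rX$ we conclude that $(\deg g)(b!)^{n+1}F^r\eta=0$. The integer in
this formula depends neither on $r$ nor on $T$.
\end{proof}

Fix such an $N$. For an invertible ideal sheaf $\cI$ on a $p$-cover $T$, possibly
$\cI=\cO$, consider the $S$-modules
$$H^j_r(T,\cI)=H^j_\m(T,W_r\cI)_\perf=H^j_\m(T,W_r(\cI_\perf)).$$
Writing $W_r$ for $W_r(\cI_\perf)$, we have exact sequences
\begin{equation}\label{witt}
0\to W_t\xrightarrow{\;p^r\;}W_{r+t}\to W_r\to0 .
\end{equation}
By (\ref{duality}) and induction, $H^j_r=0$ for $j>c$. Let
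$\delta_r:H^{c-1}_r\to H^c_1$ be the connecting map of (\ref{witt}) for $t=1$.
Since $H^c_{r+1}\to H^c_1$ is surjective, we have
\begin{equation}\label{coker}
\coker\delta_r\cong\ker(H^c_{r+1}\to H^c_r)=p^rH^c_{r+1}.
\end{equation}

\begin{lemma}\label{euler}
Assume $\phi(\m)\subset\m$. Let $T$ be a $p$-cover, take $\cI=\cO$, and put
$h^i=\dim H^i(T,\Lambda)$.\\
1. If $i>0$ and $h^{i-1}=h^{i+1}=0$, then $h^i=0$.\\
2. $\sum_i(-1)^ih^i=\mu(\coker\delta_N)$.
\end{lemma}

\begin{proof}
By (\ref{duality}) and \ref{count} we have $\mu(H^{c-i}_1)=h^i$. So all
$\mu(H^j_r)$ are finite.

Let $j<c$ and $r>N$. Let $\iota:H^j_N\to H^j_r$ be induced by $p^{r-N}$, and let
$\partial:H^{j-1}_N\to H^j_r$ be the connecting map of
$0\to W_r\to W_{r+N}\to W_N\to0$. We claim that
\begin{equation}\label{sum}
H^j_r=\iota(H^j_N)+\partial(H^{j-1}_N).
\end{equation}
Any $x\in H^j_r$ is killed by $p^N$, by \ref{torsion}. So its image in
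$H^j_{r-N}$ lies in the kernel of $p^N:H^j_{r-N}\to H^j_r$, and is the boundary
of some $z\in H^{j-1}_N$. Then $x-\partial z$ maps to zero in $H^j_{r-N}$, and
(\ref{sum}) follows. In particular $\mu(H^j_r)$ is bounded as $r$ grows.

Under the hypothesis of part 1, the modules $H^{c-i\pm1}_r$ are negligible for
all $r$. Hence $\mu(H^{c-i}_r)=rh^i$, and boundedness forces $h^i=0$.

For part 2, note that $\delta_r\iota=\delta_N$. Also $\delta_r\partial=0$,
because $\partial$ factors through $H^{c-1}_{r+1}$. So by (\ref{sum}) the maps
$\delta_r$ and $\delta_N$ have the same image, and (\ref{coker}) gives
$\mu(H^c_{r+1})-\mu(H^c_r)=\mu(\coker\delta_N)$ for $r\geq N$. On the other hand
(\ref{witt}) gives
$$\sum_i(-1)^i\mu(H^{c-i}_r)=r\sum_i(-1)^ih^i .$$
Divide by $r$ and let $r$ tend to infinity.
\end{proof}

\begin{lemma}\label{tower}
Assume that $\phi(\m)\subset\m$ and that $s=\sigma^{p-1}$ on $X_R$. Then
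$H^1(X_R,\Lambda)=0$.
\end{lemma}

\begin{proof}
Let $\Delta=\dv(\sigma)\subset X_R$, and let $\cI$ be its ideal sheaf on any
$p$-cover $T$. Multiplication by $\sigma$ identifies $(K_T,\theta)$ with
$(\cI,F)$. So $\Lambda$ is the kernel of $\Fp\to(\Fp)_\Delta$. By
(\ref{identity}) it also identifies $(K_T(\Delta),C)$ with $(\cO_T,\phi)$. Thus
$H^{c-i}_\m(T,\cI)$ is the dual of the split module $H^i(T,\cO_T)$, whose group
of fixed vectors is $H^i(T,\Fp)$.

Put $T_0=X_R$, and let $T_{e+1}\to T_e$ be the maximal connected \'etale Galois
cover with elementary abelian $p$-group. It is finite because $H^1(T_e,\Fp)$ is
finite. Pull back along it is bijective on $H^0(-,\Fp)$ and zero on $H^1(-,\Fp)$.
Summing over the Galois group gives $S$-linear traces
$$H^j_r(T_{e+1},\cI)\to H^j_r(T_e,\cI),$$
compatible with the long exact sequences of (\ref{witt}). For $r=1$ they are dual
to the pull back on $H^{c-j}(-,\cO)$. Apply \ref{count} to the kernel, image and
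cokernel of that pull back. It shows that, modulo negligible modules, the trace
is an isomorphism on $H^c_1$ and is zero on $H^{c-1}_1$.

We continue modulo negligible modules. By the exact sequences
$H^{c-1}_1\to H^{c-1}_r\to H^{c-1}_{r-1}$ and induction, a composite of $r$
successive traces is zero on $H^{c-1}_r$. Put $T=T_N$. The trace from $T$ to
$T_0$ commutes with $\delta_N$, is zero on its source, and is an isomorphism on
its target. So $\delta_N$ is zero on $T$. As $\mu(H^c_1(T,\cI))=1$, we obtain
\begin{equation}\label{one}
\mu(\coker\delta_N)=1\qquad\mbox{for }(T,\cI).
\end{equation}

Suppose first that $\Delta$ is empty, so that $\cI=\cO$ and $\Lambda=\Fp$. By
\ref{euler} and (\ref{one}), the Euler characteristic $\chi(T,\Fp)$ equals $1$.
Under a Galois cover with $p$-group, the direct image of $\Fp$ is a successive
extension of constant sheaves. Hence
$$1=\chi(T,\Fp)=\deg(T/X_R)\,\chi(X_R,\Fp).$$
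So the tower is trivial, which means that $H^1(X_R,\Fp)=0$.

Now suppose that $\Delta$ is not empty. We claim that its inverse image in $T$ is
connected. If not, write it as a disjoint union of two nonempty divisors, with
ideal sheaves $\cI'$ and $\cI''$. By (\ref{duality}), $H^c_\m(T,\cI')$ is dual to
the split submodule $H^0(T,\cI'')$ of $H^0(T,\cO_T)$. This submodule has no
nonzero fixed vector, as it does not contain $1$. So $H^c_r(T,\cI')$ is
negligible for $r=1$ by \ref{count}, and hence for all $r$. The same holds for
$\cI''$. The exact sequence
$$0\to W_r\cI\to W_r\cI'\oplus W_r\cI''\to W_r\cO_T\to0$$
now shows that $H^{c-1}_r(T,\cO)\to H^c_r(T,\cI)$ has negligible cokernel. Its
source is killed by $p^N$, by \ref{torsion}. So $p^NH^c_{N+1}(T,\cI)$ is
negligible. This contradicts (\ref{coker}) and (\ref{one}), and proves the claim.

It follows that $\Delta$ and its inverse image in $T_1$ are connected. Every
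nontrivial $\mathbb Z/p$-torsor over $X_R$ is a quotient of $T_1$, so it stays
nontrivial on $\Delta$. Thus $H^i(X_R,\Fp)\to H^i(\Delta,\Fp)$ is bijective for
$i=0$ and injective for $i=1$. Hence $H^1(X_R,\Lambda)=0$.
\end{proof}

\heading{Proof of \ref{general}.} Use the notation of \ref{notation} at the given
point $y$. The split module $M=H^i(X_R,K)$ is nonzero and has finite length. By
\ref{finite},
\begin{equation}\label{start}
\m M=0,\qquad\phi(\m)\subset\m,\qquad H^i(X_R,\Lambda)\neq0 .
\end{equation}

\emph{Part 1.} Put $j=c-i$ and $U=X_R\setminus D$. The module
$H=H^j_\m(X_R,\cO)=M^\vee$ is nonzero, has finite length and is killed by $\m$.
In particular $j\geq0$, so $c>0$. Let $H'$ be the kernel of
$$H\to H^j_\m(U,\cO)=\varinjlim_mH^j_\m(X_R,\cO(mD)).$$
It is $F$-stable, and it maps to zero in $H^j_\m(X_R,\cO(mD))$ for one fixed $m$.
Since
$$\phi^e(a)\,\omega=C^e\bigl(a\,s^{1+p+\dots+p^{e-1}}\omega^{\otimes p^e}\bigr),$$
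the map $\phi^e$ extends to $F^e_*\cO(mD)\to\cO$ for large $e$. Hence every
$\eta\in H'$ satisfies $\eta=\phi^eF^e\eta=0$. So $H$ embeds in $H^j_\m(U,\cO)$.

Suppose that $\pi^{-1}(y)\setminus D$ is empty or has dimension at most $i$. Then
$\dim\cO_{U,z}\geq j$ at every point $z$ of the closed fibre of $U$. The Cousin
complex of $\cO_U$ shows that $H^j_\m(U,\cO)$ embeds in the sum of the modules
$H^j_z(\cO_{U,z})$, taken over those $z$ where equality holds. So some element of
$H$ has a nonzero image $\xi$ in one of these modules. As $\cO_{U,z}$ is regular,
the annihilator of $F^e\xi$ is the $p^e$-th Frobenius power of the annihilator of
$\xi$. It contains $\m$ for every $e$. Hence $\m\cO_{U,z}=0$, which is impossible
since $c>0$.

\emph{Part 2.} Suppose the assertion is false. For $i\geq2$ this contradicts
\ref{euler} and (\ref{start}). For $i=1$ these give instead a nonzero section
$\omega$ of $\Lambda$ on $X_R$. From $s\,\omega^{\otimes p}=\omega$ we get
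$s\,\omega^{\otimes(p-1)}=1$, as $X_R$ is integral. So $s=\sigma^{p-1}$ with
$\sigma=\omega^{-1}$, and \ref{tower} contradicts (\ref{start}).

\emph{Part 3.} By \ref{tower} and (\ref{start}), the sheaf $R^1\pi_*K_X$ vanishes
whenever $s=\sigma^{p-1}$ on $X$. Now suppose that $\pi^{-1}(y)$ meets only
components of $D$ with multiplicity divisible by $p-1$. After shrinking $Y$ we
have $D=(p-1)\Delta$, and $s$ trivializes the $(p-1)$-th power of
$K_X^{-1}(-\Delta)$. On the associated $\mu_{p-1}$-torsor $g:X'\to X$ the
splitting is a $(p-1)$-th power. Hence $R^1(\pi g)_*K_{X'}=0$. This sheaf has
$R^1\pi_*K_X$ as a direct summand, so $i\neq1$.\qed

\heading{An example.}\label{example} Gongyo and Takagi
\cite[Question~1.2]{GT} ask whether Koll\'ar's injectivity theorem holds on
Frobenius split varieties. The classical construction of wild fibres shows that
it fails for every $p$, even with $s=\sigma^{p-1}$.

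Let $G=\mathbb Z/p$ permute the coordinates of $\mathbb P^{p-1}$ cyclically, and
let it act on an ordinary elliptic curve $B$ by translations, freely. Put
$$\pi:X=(\mathbb P^{p-1}\times B)/G\longrightarrow Y=\mathbb P^{p-1}/G .$$
Take the product of the logarithmic volume form of the torus and a nonzero
Cartier-fixed differential on $B$. It is $G$-invariant, so its inverse descends
to a section $\sigma$ of $K_X^{-1}$, and $\sigma^{p-1}$ splits $X$.

Let $y\in Y$ be the image of the only fixed point $(1:\dots:1)$. The $G$-torsor
$\mathbb P^{p-1}\times B\to X$ defines a section of $R^1\pi_*\cO_X$. This section
vanishes off $y$, where the torsor comes from $Y$. It is nonzero, because the
torsor restricts to $B\to B/G$ on the reduced fibre over $y$, and
$H^1(B/G,\Fp)$ embeds in $H^1(B/G,\cO)$. Since $\sigma$ trivializes $K_X$ near
that fibre, $R^1\pi_*K_X$ has torsion at $y$.

For $A$ ample on $Y$ and $m\gg0$ we have
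$H^1(X,K_X\otimes\pi^*A^m)=H^0(Y,R^1\pi_*K_X\otimes A^m)$. Multiplication by a
nonzero section of a power of $A$ that vanishes to high order at $y$ is therefore
not injective on this group.

\end{document}
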